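\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\BN}{\mathbb N}\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BR}{\mathbb R}
\newcommand{\kk}{\mathbf k}\newcommand{\B}{\mathbf B}
\newcommand{\CP}{\mathcal P}\newcommand{\CC}{\mathcal C}\newcommand{\CB}{\mathcal B}
\newcommand{\fkG}{\mathfrak G}\newcommand{\fkg}{\mathfrak g}\newcommand{\fkn}{\mathfrak n}
\newcommand{\mr}{\mathfrak{mr}}\newcommand{\bw}{\mathbf w}
\newcommand{\la}{\lambda}\newcommand{\al}{\alpha}\newcommand{\om}{\omega}
\newcommand{\V}[1]{{}^{#1}V}
\newcommand{\Pb}{{}^{\lambda}P^{\bullet}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
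\numberwithin{equation}{section}

\begin{document}

\title{Cellularity of Lusztig's partial flag manifolds over semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusztig defined the partial flag manifolds of a symmetric Kac-Moody group over a semifield $K$ by subtraction-free equations in canonical basis coordinates. We prove that they are disjoint unions of cells $K^{\ell(w)-\ell(v)}$, for every $K$ and every parabolic type. We extend the definition and the theorem to all generalized Cartan matrices, symmetrizable or not. For full flags this proves a conjecture of Lusztig and answers a question of Bao and He. In the symmetric case we also determine exactly which highest weight modules suffice, on their own, to define a partial flag manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Total positivity in flag manifolds}
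Let $G$ be a split real reductive group with Weyl group $W$. Lusztig \cite{Lu94,Lu98} introduced a monoid $G_{\ge0}\subset G$ and a $G_{\ge 0}$-stable subset of each partial flag manifold $G/P_J$, its totally nonnegative part. Rietsch \cite{Ri} decomposed this subset into cells. They are indexed by the pairs $v\le w$ in which $w$ belongs to the set $W^J$ of minimal representatives of $W/W_J$. Marsh and Rietsch \cite{MR} parametrized the cells. For the real theory in symmetrizable Kac-Moody type see \cite{BH,BH2}, and for the canonical basis elements supporting the real cells see \cite{Ye}.

The formulas of the theory involve no subtraction. This suggests replacing $\BR_{>0}$ by any semifield $K$, such as the tropical semifield $\BZ^{trop}$ or the one-element semifield $\{1\}$. Lusztig \cite{Lu19} constructed a monoid $\fkG(K)$ in this generality.

\subsection{Two definitions over a semifield}
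For a symmetric Cartan matrix, Lusztig \cite{Lu-par} defined a set $\CP^J(K)$ by equations. A point is a family of nonzero vectors $\xi_\la$ in the highest weight modules, with canonical basis coordinates in $K$ or zero, such that
\begin{equation}\label{eq:L}
\Gamma(\xi_{\la+\mu})=\xi_\la\otimes\xi_\mu .
\end{equation}
Here $\Gamma$ is the embedding of the Cartan component. The monoid $\fkG(K)$ acts on this set. Lusztig conjectured in \cite[\S1.8]{Lu-par} that $\CP^\emptyset(\{1\})$ is the set of pairs $v\le w$, and that the corresponding fiber of $\CP^\emptyset(K)\to\CP^\emptyset(\{1\})$ is in bijection with $K^{\ell(w)-\ell(v)}$.

Bao and He \cite{BH} defined a full flag manifold $\CB(K)$ for symmetrizable Cartan matrices. They use one regular highest weight $\la$, and take the set $\Pb(K)$ of points obtained by base change from semifields contained in fields. Their main theorem gives $\CB(K)$ a cellular decomposition and a $\fkG(K)$-action, both compatible with base change. They asked whether $\CB(K)=\CP^\emptyset(K)$ for every $K$. The difficulty is that a solution of \eqref{eq:L} over $K$ has no apparent reason to come from a field.

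\subsection{Main results}
Our first result answers this question and removes both restrictions in the theorem of \cite{BH}, namely full flags and symmetrizability.

\begin{theorem}[See Theorem~\ref{thm:cells} and Corollary~\ref{cor:BH}]\label{thm:A}
Let $A$ be any generalized Cartan matrix with index set $I$. Let $J\subset I$ and let $K$ be any semifield.
\begin{enumerate}
\item (Definition) The equations \eqref{eq:L} on an unfolding of $A$ define a set $\CP^J(K)$, which does not depend on the unfolding. For symmetric $A$ it is Lusztig's set.
\item (Cellular decomposition) We have
$\CP^J(K)=\bigsqcup_{w\in W^J,\ v\le w}\CP^J_{v,w}(K)$.
Each reduced word of $w$ gives a bijection $K^{\ell(w)-\ell(v)}\to\CP^J_{v,w}(K)$, and the transition maps are subtraction-free.
\item (Monoid action and base change) The monoid $\fkG(K)$ acts on $\CP^J(K)$. The action and the parametrizations commute with homomorphisms of semifields. The cells are the fibers of $\CP^J(K)\to\CP^J(\{1\})$.
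\item (Comparison) If $A$ is symmetrizable, then $\CP^\emptyset(K)=\CB(K)$.
\end{enumerate}
\end{theorem}

One may ask whether a single weight also suffices for partial flags. Lusztig \cite[3.4]{Lu98} proved that sufficiently large weights do, in finite type over $\BR_{>0}$. For classical groups the related question about Pl\"ucker coordinates is studied in \cite{BK,BBEG}. Our second result gives the exact range of weights. Let $N_J$ be the set of positive roots $\beta$ such that $w\beta<0$ for some $w\in W^J$.

\begin{theorem}[See \S\ref{sec:single}]\label{thm:B}
Let $A$ be symmetric and let $\la=\sum_{j\notin J}\la_j\om_j$ with all $\la_j>0$. The following are equivalent.
\begin{enumerate}
\item $(\beta,\la)\ge(\beta,\om_i)$ for all $\beta\in N_J$ and $i\in I$.
\item The map $\CP^J(K)\to\Pb(K)$ is bijective for every semifield $K$.
\item The map $\CP^J(\BR_{>0})\to\Pb(\BR_{>0})$ is surjective.
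\end{enumerate}
For every $A$ and $J$, these conditions hold when all $\la_j$ are large enough.
\end{theorem}

\subsection{Applications}
We record three consequences.
\begin{itemize}
\item Taking $J=\emptyset$ in Theorem~\ref{thm:A} proves the conjecture of \cite[\S1.8]{Lu-par}.
\item A surjection of semifields induces a surjection on $\CP^J$. In particular, every point of $\CP^J(\BZ^{trop})$ is the valuation of a totally nonnegative point over $\BR((\epsilon))$.
\item In types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, the conditions of Theorem~\ref{thm:B} hold for every $J$ once all $\la_j$ are at least $1,2,3,4,6$ respectively. None of these numbers can be lowered (Proposition~\ref{prop:explicit}).
\end{itemize}
The second statement is an analogue, in all types, of the results on positive Dressians in \cite{SW,AHLS,Bo}. It does not imply them, since those papers use only quadratic equations and we use \eqref{eq:L} in all degrees. We do not know whether quadratic equations suffice for full flags in general. We prove Theorem~\ref{thm:B} only for symmetric $A$.

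\subsection{The strategy}
In section~\ref{sec:2} we unfold $A$ to a symmetric matrix, which may be infinite. In section~\ref{sec:3} we show that every solution of \eqref{eq:L} lifts to a semifield contained in a commutative ring. Over that ring we can subtract, and so we can remove one simple reflection from the position of a point. The main step is to show that the new point is still nonnegative. For this we use the string property of Demazure crystals to express its coordinates through coordinates of higher degree of the old point.

Iterating this step gives the cells in section~\ref{sec:4}. Section~\ref{sec:single} treats a single weight. The proofs do not use the theorems of \cite{BH}.

\section{Unfoldings and canonical bases}\label{sec:2}

\subsection{Kac-Moody groups}
Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with $I$ finite, and fix $J\subset I$. Let $W$ be the Weyl group. Let $\fkg$ be the Lie algebra over $\BQ$ with generators $e_i,f_i,h_i$ and the Chevalley-Serre relations, where $[h_i,e_j]=a_{ij}e_j$.

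For a field $\kk$ of characteristic $0$, let $G(\kk)$ be the simply connected minimal Kac-Moody group, with its standard subgroups $U^\pm$, $B^\pm$, $P_J$ \cite{Ti}, \cite[Chapter 7]{Mar}. It acts on $M\otimes\kk$ for every integrable $\fkg$-module $M$, with $x_i(a)=\exp(ae_i)$ and $y_i(a)=\exp(af_i)$. We put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$ and define $\dot w$ using a reduced word.

\subsection{Semifields}
A semifield $K$ is a multiplicative abelian group with a commutative, associative addition over which multiplication distributes. We adjoin a zero and write $K^!=K\sqcup\{0\}$. The group $K$ is torsion-free: if $z^n=1$, then multiplication by $z$ fixes $1+z+\dots+z^{n-1}$, so $z=1$.

The subtraction-free rational functions in $t_1,\dots,t_d$ form a semifield $\BQ_{sf}(t)\subset\BQ(t)$. It is free: any choice of images of the $t_k$ in a semifield $K$ extends uniquely to a homomorphism $\BQ_{sf}(t)\to K$ \cite[Lemma 2.1.6]{BFZ}.

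For a vector space $V$ with a given basis, $V(K)$ denotes the set of finite $K^!$-combinations of basis elements. A linear map with matrix entries in $\BN$ acts on these sets. There is no cancellation, so the support of the image of a vector depends only on the support of the vector.

We say that $K$ is \emph{contained in a ring} $\Lambda$ if $\Lambda$ is a nonzero commutative $\BQ$-algebra, $K\subset\Lambda^\times$, and the operations of $K$ are those of $\Lambda$. In this case $\BQ_{>0}\subset K$ and $K^!\cap(-K^!)=\{0\}$.

The monoid $\fkG(K)$ is generated by symbols corresponding to $x_i(a)$, $y_i(a)$, $a^{h_i}$ for $a\in K$. Its relations \cite[\S2.10]{Lu19} are identities of $G$ with subtraction-free parameters. Each involves at most two elements of $I$, so they make sense for any $A$.

\subsection{Unfoldings}
\begin{definition}
An \emph{unfolding} of $A$ consists of a symmetric generalized Cartan matrix $\dot A=(\dot a_{pq})_{p,q\in S}$ with finitely many nonzero entries in each row, a group $\Sigma$ of automorphisms of $\dot A$, and an identification of $I$ with the set of $\Sigma$-orbits on $S$. We require that $\dot a_{pq}=0$ for distinct $p,q$ in one orbit, and that $a_{ij}=\sum_{p\in i}\dot a_{pq}$ for $q\in j$.
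\end{definition}

A symmetric matrix is its own unfolding. A symmetrizable matrix has an unfolding with $S$ finite \cite[Proposition 14.1.2]{Lu93}. The following construction is similar to the one used for cluster algebras by Huang and Li \cite{HL}.

\begin{lemma}
Every generalized Cartan matrix has an unfolding.
\end{lemma}
\begin{proof}
We may assume that $A$ is indecomposable. Starting from one vertex, grow a tree $S$ with vertices colored by $I$, so that a vertex of color $j$ has $|a_{ij}|$ neighbors of each color $i\ne j$ and none of color $j$. This is possible because $a_{ij}\ne0$ if and only if $a_{ji}\ne0$. Let $\dot A$ be the Cartan matrix of the tree and $\Sigma$ its group of color-preserving automorphisms. Given two vertices of the same color, we can build an element of $\Sigma$ taking one to the other, one ball at a time.
\end{proof}

We fix an unfolding. The letters $p,q$ denote elements of $S$, and $i,j$ denote elements of $I$. Let $X$ be the free abelian group on the symbols $\om_p,\al_p$, with the symmetric form
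\[
(\al_p,\al_q)=\dot a_{pq},\qquad(\al_p,\om_q)=\delta_{pq},\qquad(\om_p,\om_q)=0 .
\]
The Weyl group $\dot W$ of $\dot A$ acts on $X$. Put $Q^+=\sum\BN\al_p$ and $X^+=\sum\BN\om_p$. Let $X^+_J\subset X^+$ be generated by the $\om_p$ such that the orbit of $p$ is not in $J$.

\subsection{Canonical bases}\label{sec:can}
For $\la\in X^+$, let $\V\la$ be the simple highest weight module of $\dot A$ over $\BQ$, graded by $X$. Let $\B(\la)$ be its canonical basis, and let $b^*$ be the coordinate function of $b\in\B(\la)$. If $S$ is infinite, these objects are the unions of the corresponding objects for finite subsets of $S$. Statements about finitely many vectors therefore reduce to finite $S$.

For $\kappa\in\dot W\la$, let $\eta_\kappa\in\B(\la)$ be the element of weight $\kappa$. The Demazure module $V_\kappa$ is the subspace generated from $\eta_\kappa$ by the $e_p$. Its weights lie in $\kappa+Q^+$. Let $\Gamma:\V{\la+\mu}\to\V\la\otimes\V\mu$ be the module map with $\eta_{\la+\mu}\mapsto\eta_\la\otimes\eta_\mu$. Each $\sigma\in\Sigma$ induces a map $\V\la\to\V{\sigma\la}$ preserving canonical bases. We use the following facts.

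\begin{itemize}
\item[(C1)] The matrices of the divided powers $e_p^{(n)},f_p^{(n)}$ and of $\Gamma$ have entries in $\BN$. See \cite[14.4.13, 22.1.7]{Lu93} and \cite[\S1.3, \S1.4]{Lu-par}.
\item[(C2)] Let $\varepsilon_p(b)$ be the number of elements above $b$ in its $p$-string in the crystal. If $\varepsilon_p(b)=0$, then $b^*\circ f_p=0$ \cite{Ka91}.
\item[(C3)] The space $V_\kappa$ is spanned by a finite subset $\B_\kappa\subset\B(\la)$. It is stable under $f_p$ if $(\al_p,\kappa)\le0$. If $b\in\B_\kappa$ and $\varepsilon_p(b)>0$, then $\B_\kappa$ contains the whole $p$-string of $b$. See \cite[\S3.2 and Proposition 3.3.5]{Ka93}.
\end{itemize}

Put $e_i=\sum_{p\in i}e_p$, and define $f_i,h_i$ in the same way. Operators attached to distinct $p\in i$ commute, and almost all of them kill a given vector. So $e_i,f_i$ are well defined and locally nilpotent, and their divided powers have entries in $\BN$. The Chevalley relations for $A$ hold. The Serre relations follow from those for $\dot A$, since $\sum_{p\in i}|\dot a_{pq}|=|a_{ij}|$ for $q\in j\neq i$. Thus $\V\la$ is an integrable $\fkg$-module.

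The element $\dot s_i$ acts as $\prod_{p\in i}\dot s_p$. It permutes weight spaces by the involution $s_i=\prod_{p\in i}s_p$ of $X$. The $\dot s_i$ satisfy the braid relations, so we obtain an action of $W$ on $X$ commuting with $\Sigma$.

For $n\ge0$, let $T_i$ act as $f_i^{(n)}$ on the $n$-eigenspace of $h_i$, and let $T_i'$ act as $e_i^{(n)}$ on the $(-n)$-eigenspace. Both act as $0$ on the remaining eigenspaces, and both have entries in $\BN$. (Compare \cite[\S2.5]{Lu-flag}.) A check on simple $\mathfrak{sl}_2$-modules gives
\begin{equation}\label{eq:T}
\begin{gathered}
T_i=\dot s_i\ \text{ and }\ T_i'T_i=1\quad\text{on }\ker e_i,\\
\phi\circ\dot s_i^{-1}=\phi\circ T_i'\quad\text{for every linear form $\phi$ with }\phi\circ f_i=0 .
\end{gathered}
\end{equation}

\subsection{Extremal weights}
Call $\kappa:X_J^+\to X$ \emph{extremal} if it is additive, commutes with $\Sigma$, and satisfies $\kappa(\la)\in\dot W\la$ for all $\la$.

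\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item Every extremal map is $\la\mapsto w\la$ for a unique $w\in W^J$.
\item Let $w=s_iw'\in W^J$ with $w'<w$, and let $p\in i$. Then $(\al_p,w'\la)\ge0$ for all $\la\in X_J^+$, with strict inequality for some $\la$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa$ be extremal. We first show that

(a) for fixed $i$, the integers $(\al_p,\kappa(\la))$ with $p\in i$, $\la\in X_J^+$ are all $\ge0$ or all $\le0$.

Write $\kappa(\la+\mu)=u(\la+\mu)$ with $u\in\dot W$. The elements $\la-u^{-1}\kappa(\la)$ and $\mu-u^{-1}\kappa(\mu)$ of $Q^+$ have sum $0$, so both vanish. Hence $(\al_p,\kappa(\la))=(u^{-1}\al_p,\la)$ and $(\al_p,\kappa(\mu))=(u^{-1}\al_p,\mu)$ cannot have opposite signs. Since $\Sigma$ is transitive on $i$, (a) follows.

Let $\la_0\in X_J^+$ be a sum of weights $\om_p$, one for each orbit not in $J$. If $\kappa$ is not the inclusion, some $\kappa(\la)$ is not dominant. By (a), there is then an $i$ such that the extremal map $s_i\kappa$ has $\la_0-s_i\kappa(\la_0)$ of smaller height than $\la_0-\kappa(\la_0)$. By induction, $\kappa$ is given by some $w\in W$. As $W_J$ fixes $X_J^+$, we may take $w\in W^J$.

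The map $\om_p\mapsto\om_i$, $\al_p\mapsto\al_i$ ($p\in i$) to the weights of $\fkg$ is $W$-equivariant. It takes $\la_0$ to a dominant weight with stabilizer $W_J$. This gives the uniqueness in (1). In the situation of (2) it gives $\sum_{p\in i}(\al_p,w'\la_0)>0$, and (2) follows from (a) and the transitivity of $\Sigma$ on $i$.
\end{proof}

\subsection{The set $\CP^J(K)$}\label{sec:def}
\begin{definition}
Let $\CC^J(K)$ be the set of families $\xi=(\xi_\la)_{\la\in X_J^+}$ of nonzero vectors $\xi_\la\in\V\la(K)$ satisfying \eqref{eq:L}. The group $H(K)$ of monoid homomorphisms $X_J^+\to K$ acts freely on it by rescaling. We set
\[
\CP^J(K)=\bigl(\CC^J(K)/H(K)\bigr)^\Sigma .
\]
\end{definition}

For $\dot A=A$ and trivial $\Sigma$, this is the definition of \cite[\S1.5]{Lu-par}. We write $\eta=(\eta_\la)$, and $b^*(\xi)=b^*(\xi_\la)$ for $b\in\B(\la)$.

The matrices of $x_i(a)$, $y_i(a)$, $a^{h_i}$ have entries in $\BN[a^{\pm1}]$ and nonzero diagonal entries. They satisfy the relations of $\fkG$ over free semifields, because these lie in fields. Hence they satisfy them over every $K$. They also commute with $\Gamma$ and $\Sigma$. So, as in \cite{Lu-par}, the monoid $\fkG(K)$ acts on $\CC^J(K)$ and on $\CP^J(K)$, compatibly with base change.

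\section{Flag manifolds over a semifield contained in a ring}\label{sec:3}

\subsection{Lifting}
The next proof uses Lusztig's description of $\CC^J(K)$ by semiring homomorphisms \cite[\S2]{Lu-par}.

\begin{prop}\label{prop:lift}
Let $K$ be any semifield and $\xi\in\CC^J(K)$. There exist a semifield $\hat K$ contained in a ring, a homomorphism $r:\hat K\to K$, and $\hat\xi\in\CC^J(\hat K)$ with $r(\hat\xi)=\xi$.
\end{prop}
\begin{proof}
Let $R$ be the free abelian group on all $b^*$ with $b\in\B(\la)$, $\la\in X_J^+$. The transposes of the maps $\Gamma$ make $R$ a commutative ring. By (C1), the $\BN$-span $R_+$ of the $b^*$ is a subsemiring. By \eqref{eq:L}, the rule $b^*\mapsto b^*(\xi)$ defines a homomorphism of semirings $x:R_+\to K^!$.

Let $N\subset R$ be spanned by the $b^*$ with $x(b^*)=0$. If $b^*\in N$, then $x(b^*c^*)=0$ for every $c$, so every basis element occurring in $b^*c^*$ lies in $N$. Hence $N$ is an ideal, and $R/N$ is free on the remaining basis elements.

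Let $C\subset R/N$ be the set of nonzero $\BN$-combinations of these elements. Then $x$ induces a map $C\to K$. The set $C$ is closed under addition. It is also closed under multiplication, since a product of elements of $K$ is not $0$. The map $C\to K$ respects both operations.

Since $0\notin C$, the ring $\Lambda=C^{-1}(R/N)$ is nonzero. It contains $\BQ$, and $\hat K=\{c/c':c,c'\in C\}$ is a semifield contained in it. Put $r(c/c')=x(c)/x(c')$. If $c/c'=d/d'$, then $ecd'=edc'$ holds in $C$ for some $e\in C$. Applying $x$ shows that $r$ is well defined. Finally, let $b^*(\hat\xi)$ be the image of $b^*$ in $\Lambda$.
\end{proof}

Note that $\hat\xi$ has the same supports as $\xi$. It need not be fixed by $\Sigma$, even if $\xi$ is.

\subsection{The position of a point}
Fix a total order $\prec$ on $X$, compatible with addition, with all $\al_p\succ0$. The following lemma adapts to rings the Casimir argument of Kostant and Peterson-Kac \cite{PK}. The roots in it are those of $\dot A$.

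\begin{lemma}\label{lem:cas}
Let $K$ be contained in a ring $\Lambda$. Let $0\ne\zeta\in\V\la\otimes\Lambda$ be such that $\zeta\otimes\zeta$ lies in the image of $\Gamma$. Let $\kappa$ be the least weight occurring in $\zeta$.
\begin{enumerate}
\item If $\zeta\in\V\la(K)$, then $\kappa\in\dot W\la$.
\item Suppose that $\kappa\in\dot W\la$ and $\eta_\kappa^*(\zeta)=1$. Then
\[
\zeta=\exp(a_1e_{\gamma_1})\cdots\exp(a_me_{\gamma_m})\,\eta_\kappa
\]
with $a_k\in\Lambda$, where the $\gamma_k$ are distinct positive real roots with $(\gamma_k,\kappa)<0$ and the $e_{\gamma_k}$ are root vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $S$ is finite. On $\V\la\otimes\V\la$ consider the Casimir operator
\[
\Omega=\Omega_0+\sum_{\gamma}\sum_a e^a_\gamma\otimes e^a_{-\gamma}.
\]
Here $\gamma$ runs over the roots, $(e^a_\gamma)$ and $(e^a_{-\gamma})$ are dual bases of the root spaces, and $\Omega_0$ multiplies a tensor of weights $\nu,\nu'$ by $(\nu,\nu')$. This operator commutes with the Lie algebra, so it acts on the image of $\Gamma$ by $(\la,\la)$. By \cite[Proposition 11.4]{Kac}, weights $\nu,\nu'$ of $\V\la$ satisfy $(\nu,\nu')\le(\la,\la)$, with equality only if $\nu=\nu'\in\dot W\la$. Let $\zeta_\gamma$ be the component of $\zeta$ of weight $\kappa+\gamma$.

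(1) The component of $\zeta\otimes\zeta$ of weight $2\kappa$ is $\zeta_0\otimes\zeta_0$. It is nonzero, because $\zeta_0$ has a unit coordinate. Applying $\Omega$ and taking the part of weights $\kappa,\kappa$ gives $(\kappa,\kappa)=(\la,\la)$.

(2) Suppose $\zeta\neq\eta_\kappa$, and let $\gamma\succ0$ be least with $\zeta_\gamma\ne0$. Then $(\kappa,\gamma)<0$. The component of $\zeta\otimes\zeta$ of weight $2\kappa+\gamma$ is $\eta_\kappa\otimes\zeta_\gamma+\zeta_\gamma\otimes\eta_\kappa$. Applying $\Omega$ and then $\eta_\kappa^*\otimes1$, we get
\[
(\kappa,\gamma)\,\zeta_\gamma=-\sum_a\eta_\kappa^*(e^a_{-\gamma}\zeta_\gamma)\,e_\gamma^a\eta_\kappa .
\]
So $\gamma$ is a root, and it is positive since $\gamma\succ0$. If $\kappa=u\la$, then $u^{-1}\gamma<0$. Thus $\gamma$ is real and belongs to a finite set depending only on $\kappa$. Moreover $\zeta_\gamma=ae_\gamma\eta_\kappa$ for some $a\in\Lambda$. Replace $\zeta$ by $\exp(-ae_\gamma)\zeta$. The hypotheses persist and $\gamma$ increases, so the process ends at $\eta_\kappa$.
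\end{proof}

Let $w\in W^J$. We say that $\xi\in\CC^J(K)$ has \emph{position $w$} if the support of each $\xi_\la$ lies in $\B_{w\la}$ and contains $\eta_{w\la}$. In that case $\la\mapsto\eta^*_{w\la}(\xi)$ belongs to $H(K)$. We call $\xi$ \emph{normalized} if this homomorphism is trivial.

\begin{cor}\label{cor:pos}
Let $K$ be any semifield. Every point of $\CP^J(K)$ has a unique position $w\in W^J$. Its normalized representative is fixed by $\Sigma$.
\end{cor}
\begin{proof}
Let $\xi$ be a representative, and let $\kappa(\la)$ be the least weight of $\xi_\la$. The map $\kappa$ is additive by \eqref{eq:L}. Apply Lemma~\ref{lem:cas} to a lift of $\xi$, rescaled for part (2). It shows that $\kappa(\la)\in\dot W\la$ and that the support of $\xi_\la$ lies in $\B_{\kappa(\la)}$. In particular $\kappa$ does not depend on $\prec$, so it commutes with $\Sigma$. Now use Lemma~\ref{lem:ext}(1). The last assertion follows from the uniqueness of the normalized representative.
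\end{proof}

\subsection{Invariant coordinates}
In the rest of this section, $w=s_iw'\in W^J$ and $w'<w$. The next lemma is the key to positivity.

\begin{lemma}\label{lem:key}
Let $\la\in X_J^+$ and $b\in\B_{w'\la}$. There exist $\mu\in X_J^+$ and an $\BN$-combination $\phi$ of coordinate functions on $\V{\la+\mu}$ such that
\[
\phi\circ f_p=0\ \text{ for all }p\in i,\qquad
\phi=(b^*\otimes\eta^*_{w'\mu})\circ\Gamma\ \text{ on }V_{w'(\la+\mu)} .
\]
\end{lemma}
\begin{proof}
Write the weight of $b$ as $w'\la+\gamma$, with $\gamma=\sum\gamma_p\al_p\in Q^+$. The integer $\gamma_p-(\al_p,\gamma)$ vanishes for almost all $p$. By Lemma~\ref{lem:ext}(2) we can therefore choose $\mu$ with
\[
(\al_p,w'\mu)\ge\gamma_p-(\al_p,\gamma)\qquad\text{for all }p\in i .
\]
Let $\phi=\sum_c(b^*\otimes\eta^*_{w'\mu})(\Gamma c)\,c^*$, where $c$ runs over $\B_{w'(\la+\mu)}$. The coefficients lie in $\BN$ by (C1), and the second property holds.

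Each $c$ that occurs has weight $\nu=w'(\la+\mu)+\gamma$, and $(\al_p,\nu)\ge\gamma_p$ for $p\in i$. Suppose that $\varepsilon_p(c)>0$ for some $p\in i$. The $p$-string of $c$ then has $\varepsilon_p(c)+(\al_p,\nu)>\gamma_p$ elements below $c$, and they lie in $\B_{w'(\la+\mu)}$ by (C3). This is impossible, since all weights of that set lie in $w'(\la+\mu)+Q^+$. So $\varepsilon_p(c)=0$, and (C2) gives $\phi\circ f_p=0$.
\end{proof}

\subsection{Removing a simple reflection}\label{sec:remove}
Let $K$ be contained in a ring $\Lambda$, and let $\xi\in\CC^J(K)$ be normalized of position $w$. For $p\in i$, the space $V_{w\la}$ is spanned in weight $w\la+\al_p$ by $e_p\eta_{w\la}$. By Lemma~\ref{lem:ext}(2), this vector is nonzero for some $\la$. For such $\la$, write the corresponding component of $\xi_\la$ as $z_p\,e_p\eta_{w\la}$. By (C1), $z_p\in K^!$. Comparing components of weight $w(\la+\mu)+\al_p$ in \eqref{eq:L} shows that $z_p$ does not depend on $\la$.

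\begin{prop}\label{prop:ring}
Assume that the $z_p$, $p\in i$, are all nonzero or all zero. Put $g=\prod_{p\in i}y_p(z_p^{-1})$ in the first case and $g=\dot s_i$ in the second. Then $\xi'=g^{-1}\xi$ belongs to $\CC^J(K)$ and has position $w'$. In the second case $e_i\xi'=0$.
\end{prop}
\begin{proof}
The family $\xi'$ satisfies \eqref{eq:L} over $\Lambda$. We first show that

(a) $\xi'_\la\in V_{w'\la}\otimes\Lambda$ and $\eta^*_{w'\la}(\xi')\in K$.

Put $\zeta=\prod_{p\in i}x_p(-z_p)\,\xi_\la$. This vector has no component of weight $w\la+\al_p$ for $p\in i$. So in the expression for $\zeta$ given by Lemma~\ref{lem:cas}(2), the roots $\al_p$ with $p\in i$ have coefficient zero. All other positive roots are kept positive by $s_i$, and $\eta_{w\la}=\dot s_i\eta_{w'\la}$. Hence $\dot s_i^{-1}\zeta$ lies in $V_{w'\la}\otimes\Lambda$ and has coordinate $1$ at $\eta_{w'\la}$.

In the second case $\xi'_\la=\dot s_i^{-1}\zeta$. In the first case, the $SL_2$-identity
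\[
y_p(-z^{-1})\,x_p(z)\,\dot s_p=z^{h_p}\,x_p(-z^{-1})
\]
gives $\xi'_\la=\prod_{p\in i}z_p^{h_p}x_p(-z_p^{-1})\cdot\dot s_i^{-1}\zeta$. In both cases (a) follows.

Next we show that

(b) $b^*(\xi')\in K^!$ for all $b\in\B_{w'\la}$.

Take $\mu$ and $\phi$ from Lemma~\ref{lem:key}. By (a) and \eqref{eq:L},
\[
b^*(\xi')\,\eta^*_{w'\mu}(\xi')=\phi(\xi'_{\la+\mu})=\phi(g^{-1}\xi_{\la+\mu}).
\]
In the first case $\phi\circ g^{-1}=\phi$. In the second case $\phi\circ g^{-1}=\phi\circ T_i'$ by \eqref{eq:T}. So the right side lies in $K^!$. Since $\eta^*_{w'\mu}(\xi')\in K$, (b) follows.

It remains to prove that $e_i\xi'=0$ in the second case. The vector $e_i\xi'_{\la+\mu}$ lies in $V_{w'(\la+\mu)}\otimes\Lambda$, and $\eta^*_{w'\mu}(e_i\xi'_\mu)=0$. Using $e_i\dot s_i^{-1}=-\dot s_i^{-1}f_i$ and \eqref{eq:T}, we get
\[
b^*(e_i\xi'_\la)\,\eta^*_{w'\mu}(\xi')=\phi(e_i\xi'_{\la+\mu})=-\phi(T_i'f_i\xi_{\la+\mu}).
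\]
The left side lies in $K^!$ by (b), and the right side lies in $-K^!$. Hence both vanish. As $b\in\B_{w'\la}$ was arbitrary, $e_i\xi'_\la=0$.
\end{proof}

\section{Flag manifolds over an arbitrary semifield}\label{sec:4}

In this section $K$ is any semifield.

\subsection{The inductive step}
\begin{prop}\label{prop:step}
Let $w=s_iw'\in W^J$ with $w'<w$. The $\Sigma$-fixed elements $\xi\in\CC^J(K)$ of position $w$ are exactly the following, where $\xi'\in\CC^J(K)$ is $\Sigma$-fixed of position $w'$:
\begin{itemize}
\item[(Y)] $\xi=y_i(t)\xi'$ with $t\in K$;
\item[(T)] $\xi=T_i\xi'$ with $e_i\xi'=0$.
\end{itemize}
The case, the element $\xi'$ and, in case (Y), the parameter $t$ are determined by $\xi$.
\end{prop}
\begin{proof}
We first check that the listed elements are as claimed. In case (T), the equations \eqref{eq:L} hold because $T_i$ acts as $\dot s_i$ on a lift of $\xi'$. The position is $w$ in both cases. Indeed, $V_{w\la}$ contains $V_{w'\la}$ and is stable under $f_i$, and $f_i^{(n)}\eta_{w'\la}=\eta_{w\la}$ for $n=\sum_{p\in i}(\al_p,w'\la)$.

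We next prove uniqueness, without assuming that $\xi'$ is $\Sigma$-fixed. Choose $\la$ with $n>0$. No element $w'\la+\sum_{p\in i}m_p\al_p$ with $m_p\ge0$ not all zero is a weight of $\V\la$, as its norm exceeds that of $\la$. So in case (Y),
\[
\eta^*_{w'\la}(\xi)=\eta^*_{w'\la}(\xi')\ne0,\qquad \eta^*_{w\la}(\xi)=t^n\,\eta^*_{w'\la}(\xi').
\]
In case (T) we have $\eta^*_{w'\la}(\xi)=0$, because $h_i$ has no positive eigenvalue on the image of $T_i$. Thus the cases are exclusive. The parameter $t$ is determined because $K$ is torsion-free.

In case (Y), Lemma~\ref{lem:key} gives $b^*(\xi')=\phi(\xi)/\eta^*_{w'\mu}(\xi)$ for each $b$ in the Demazure basis, so $\xi'$ is determined. In case (T), $e_i$ kills every basis element in the support of $\xi'$. Hence $\xi'=T_i'\xi$ by \eqref{eq:T}.

Finally we prove existence. We may assume that $\xi$ is normalized. Choose $r$ and $\hat\xi$ as in Proposition~\ref{prop:lift}, and normalize $\hat\xi$. Let $z_p$ be the parameters of $\hat\xi$ defined in \S\ref{sec:remove}. Since $\xi$ is $\Sigma$-fixed, $r(z_p)\in K^!$ is the same for all $p\in i$. So Proposition~\ref{prop:ring} applies to $\hat\xi$. Applying $r$ gives (Y) with $t=r(z_p)^{-1}$, or (T). By uniqueness, $\xi'$ is $\Sigma$-fixed.
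\end{proof}

\subsection{Marsh-Rietsch maps}
Let $\bw=(i_1,\dots,i_n)$ be a reduced word of $w\in W^J$. Each $s_{i_k}\cdots s_{i_n}$ also lies in $W^J$. For $D\subset\{1,\dots,n\}$, let $v_{(k)}$ be the ordered product of the $s_{i_l}$ with $l\in D$ and $l\le k$. The set $D$ is \emph{positive} if $v_{(k-1)}\al_{i_k}>0$ for all $k$. By \cite[Lemma 3.5]{MR}, whose proof applies to any Coxeter group, $D\mapsto v=v_{(n)}$ is a bijection from the positive subsets to $\{v\in W: v\le w\}$. Moreover $|D|=\ell(v)$.

Put $g_k=T_{i_k}$ for $k\in D$, and $g_k=y_{i_k}(t_k)$ with $t_k\in K$ for $k\notin D$. Call $D$ \emph{allowed} if
\[
e_{i_k}\,g_{k+1}\cdots g_n\,\eta=0\qquad\text{for all }k\in D .
\]
This is a condition on supports, so it does not depend on $K$ or on the $t_k$. The first half of the next proof follows \cite[Lemma 11.8]{MR}.

\begin{lemma}\label{lem:allowed}
A subset is allowed if and only if it is positive.
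\end{lemma}
\begin{proof}
We take the $t_k$ to be indeterminates. By \eqref{eq:T} and descending induction on $k$, we may replace $T_{i_k}$ by $\dot s_{i_k}$ in the definition of an allowed set. The roots in this proof are those of $\fkg$.

Suppose that $D$ is positive. Let $\fkn_k\subset\fkg$ be the sum of the root spaces $\fkg_\gamma$ with $\gamma>0$ and $v_{(k)}\gamma<0$. The root $\al_{i_k}$ does not occur in $\fkn_{k-1}$. If $k\in D$, it follows that $\dot s_{i_k}^{-1}$ conjugates $\fkn_{k-1}$ into $\fkn_k$. If $k\notin D$, then $\fkn_{k-1}=\fkn_k$ is stable under $\operatorname{ad}f_{i_k}$. Indeed, if $\gamma$ occurs in it and $\gamma-\al_{i_k}$ is a root, then this root is positive and $v_{(k)}$ makes it negative.

As $\fkn_n$ kills $\eta$, descending induction shows that $\fkn_k$ kills $g_{k+1}\cdots g_n\eta$. For $k\in D$ we have $e_{i_k}\in\fkn_k$. So $D$ is allowed.

Suppose that $D$ is allowed but $v_{(k-1)}\al_{i_k}<0$ for some $k$. Apply the factors of $v_{(k-1)}$ to $\al_{i_k}$ one at a time. We find $l\in D$ with $l<k$ and $v_{(l)}^{-1}v_{(k-1)}\al_{i_k}=\al_{i_l}$. In the polynomial identity $e_{i_l}g_{l+1}\cdots g_n\eta=0$, set $t_m=0$ for $l<m<k$. This gives $e_{i_k}g_k\cdots g_n\eta=0$.

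On the other hand, $g_k\cdots g_n\eta$ has position $s_{i_k}\cdots s_{i_n}$ by Proposition~\ref{prop:step}. By Lemma~\ref{lem:ext}(2), it has a nonzero component on which $h_{i_k}$ is negative. Such a component is not killed by $e_{i_k}$, a contradiction.
\end{proof}

For $v\le w$, take the corresponding positive subset $D$ and define
\[
\mr_{v,\bw}:K^{\ell(w)-\ell(v)}\to\CP^J(K),\qquad(t_k)_{k\notin D}\mapsto[g_1\cdots g_n\eta].
\]
These maps commute with base change.

\subsection{The cellular decomposition}
\begin{theorem}\label{thm:cells}
\begin{enumerate}
\item The map $\mr_{v,\bw}$ is injective, and its image $\CP^J_{v,w}(K)$ does not depend on $\bw$. We have $\CP^J(K)=\bigsqcup_{w\in W^J,\,v\le w}\CP^J_{v,w}(K)$.
\item For $w\in W^J$, forgetting components gives a bijection $\CP^\emptyset_{v,w}(K)\to\CP^J_{v,w}(K)$. The cell $\CP^\emptyset_{v,w}(K)$ consists of the points such that each $\xi_\la$ has highest weight $v\la$ and lowest weight $w\la$.
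\item The cells are the fibers of $\CP^J(K)\to\CP^J(\{1\})$. In the coordinates $\mr_{v,\bw}$, the transition maps and the action of the generators of $\fkG(K)$ are given by subtraction-free rational functions. These functions depend neither on $K$ nor on the unfolding.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $w$ and $\bw$. The elements of position $1$ are the rescalings of $\eta$. By Corollary~\ref{cor:pos} and repeated use of Proposition~\ref{prop:step}, every point of position $w$ equals $[g_1\cdots g_n\eta]$ for a unique allowed set $D$ and unique parameters $t_k$. By Lemma~\ref{lem:allowed}, the maps $\mr_{v,\bw}$ for $v\le w$ are therefore injective, and their images partition the points of position $w$.

Let $D$ be positive. Over $\BQ(t)$, with $\dot s_{i_k}$ in place of $T_{i_k}$, we have
\[
g_1\cdots g_n=\prod_{k\notin D}\bigl(\dot v_{(k-1)}\,y_{i_k}(t_k)\,\dot v_{(k-1)}^{-1}\bigr)\cdot\dot v\ \in\ U^-\dot v .
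\]
So $g_1\cdots g_n\eta_\la$ has highest weight $v\la$. By base change the same holds over $K$. For $J=\emptyset$ the weights $v\la$ determine $v$, so this characterizes the image of $\mr_{v,\bw}$ without reference to $\bw$. For general $J$, forgetting components commutes with $\mr_{v,\bw}$. This proves (1) and (2).

Each cell over $\{1\}$ is a point, which gives the first assertion of (3). Transition maps and the action commute with base change. So they are determined by their values at the point whose parameters are the generators of a free semifield. These values are subtraction-free rational functions.

It remains to see that they do not depend on the unfolding. Let $K$ be contained in a field $\kk$. The stabilizer in $G(\kk)$ of the family of lines $(\kk\eta_\la)_{\la\in X_J^+}$ contains $B^+$, and it contains $\dot s_j$ exactly when $j\in J$. So it equals $P_J$. This embeds $\CP^J(K)$ equivariantly in $G(\kk)/P_J$, taking $\mr_{v,\bw}(t)$ to $g_1\cdots g_nP_J$, again with $\dot s_{i_k}$ in place of $T_{i_k}$. That description does not involve the unfolding, and it applies to free semifields.
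\end{proof}

Together with \S\ref{sec:def}, this proves parts (1)--(3) of Theorem~\ref{thm:A}.

\section{A single highest weight}\label{sec:single}

In this section $A$ is symmetric and is its own unfolding. We fix $\la=\sum_{j\notin J}\la_j\om_j$ with all $\la_j>0$.

\subsection{The set $\Pb(K)$}
Let ${}^\la P(K)$ be the set of nonzero elements of $\V\la(K)$ modulo $K$. If $K$ is contained in a field $\kk$, let $\Pb(K)\subset{}^\la P(K)$ consist of the lines in the orbit $G(\kk)[\eta_\la]$. For general $K$, let $\Pb(K)$ be the union of the images of the sets $\Pb(K')$, over all homomorphisms $K'\to K$ with $K'$ contained in a field. For $J=\emptyset$ this is the definition of \cite{BH}.

By Theorem~\ref{thm:cells}, every point of $\CP^J(K)$ comes from a free semifield. So $\xi\mapsto[\xi_\la]$ defines a map $\CP^J(K)\to\Pb(K)$.

\subsection{Fundamental weights}
The first step of the next proof is a form of the chamber ansatz of Berenstein and Zelevinsky \cite{BZ}.

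\begin{lemma}\label{lem:fund}
Let $K$ be contained in a field $\kk$, and let $u\in U^+(\kk)$ and $w\in W$. If $u\eta_{w\om_j}\in\V{\om_j}(K)$ for all $j\in I$, then $u\eta_{w\mu}\in\V\mu(K)$ for all $\mu\in X^+$.
\end{lemma}
\begin{proof}
We use the determinantal identity of Fomin and Zelevinsky \cite[Theorem 1.17]{FZ}. For $g\in G(\kk)$ and $a\in W$ with $as_i>a$, it reads
\begin{multline}\label{eq:det}
\eta^*_{a\om_i}(g\eta_{\om_i})\,\eta^*_{as_i\om_i}(g\eta_{s_i\om_i})-\eta^*_{as_i\om_i}(g\eta_{\om_i})\,\eta^*_{a\om_i}(g\eta_{s_i\om_i})\\
=\prod_{j\ne i}\eta^*_{a\om_j}(g\eta_{\om_j})^{-a_{ij}} .
\end{multline}
It holds in Kac-Moody type as well. Indeed, $\eta_{\om_i}\wedge\eta_{s_i\om_i}$ and $\bigotimes_{j\ne i}\eta_{\om_j}^{\otimes(-a_{ij})}$ are highest weight vectors with the same eigenvalues for all $h_j$. The two sides are the diagonal matrix coefficients of $\dot a^{-1}g$ at these vectors.

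Fix a reduced word $(i_1,\dots,i_n)$ of $w$, and put $w_{(k)}=s_{i_1}\cdots s_{i_k}$. We show by induction on $n$ that

(a) if $\eta^*_{w_{(k)}\om_j}(u\eta_{w\om_j})\in K$ for all $0\le k\le n$ and $j\in I$, then $u\dot wB^+=y_{i_1}(t_1)\cdots y_{i_n}(t_n)B^+$ with all $t_k\in K$.

The case $n=0$ is clear. Let $i=i_n$ and $w'=w_{(n-1)}$. Put
\[
d_k=\eta^*_{w_{(k)}\om_i}(u\eta_{w\om_i}),\qquad d'_k=\eta^*_{w_{(k)}\om_i}(u\eta_{w'\om_i}).
\]
Then $d'_{n-1}=1$. If $i_k\ne i$, then $d'_{k-1}=d'_k$. If $i_k=i$, then \eqref{eq:det} with $g=u\dot w'$ and $a=w_{(k-1)}$ gives $d'_{k-1}d_k-d'_kd_{k-1}\in K$. By descending induction, $d'_k\in K$ for $0\le k\le n-1$. Since $w'\om_j=w\om_j$ for $j\ne i$, the hypothesis of (a) holds for $w'$. Thus $u\dot w'B^+=yB^+$, where $y=y_{i_1}(t_1)\cdots y_{i_{n-1}}(t_{n-1})$ with all $t_k\in K$.

Now $u\dot wB^+$ is either $y\dot s_iB^+$ or $y\,y_i(t)B^+$ with $t\in\kk^\times$. The first is excluded by $d_0\ne0$. So $u\eta_{w\om_i}=d_0(y\eta_{\om_i}+t\,yf_i\eta_{\om_i})$. The vector $y\eta_{\om_i}$ lies in $V_{w'\om_i}\otimes\kk$, so taking the coordinate at $\eta_{w\om_i}$ gives
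\[
1=d_0\,t\,\eta^*_{w\om_i}(yf_i\eta_{\om_i}).
\]
The last factor lies in $K^!$. Hence $t\in K$, and (a) is proved. The conclusion of (a) implies that of the lemma, because $u\eta_{w\mu}$ has a coordinate equal to $1$.

In general, let $K_\epsilon\subset\kk(\epsilon)$ be the semifield of rational functions whose lowest Laurent coefficient at $\epsilon=0$ lies in $K$. By (C1), there is a product $x(\epsilon)=x_{j_1}(\epsilon)\cdots x_{j_m}(\epsilon)$ such that $x(\epsilon)\eta_{w\om_j}$ has support $\B_{w\om_j}$ for all $j$. Then $x(\epsilon)u$ satisfies the hypothesis of (a) over $K_\epsilon$. So the coordinates of $x(\epsilon)u\eta_{w\mu}$ lie in $K_\epsilon^!$. They are polynomials in $\epsilon$, so their constant terms lie in $K^!$. These constant terms are the coordinates of $u\eta_{w\mu}$.
\end{proof}

\subsection{Sufficiency}
Let $\fkn^+\subset\fkg$ be generated by the $e_i$. We recall two facts about Demazure modules, valid for all $w\in W$ and $\mu\in X^+$.
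\begin{itemize}
\item[(D1)] The annihilator of $\eta_{w\mu}$ in $U(\fkn^+)$ is the left ideal generated by the spaces $\fkg_\gamma^{k+1}$, where $\gamma$ is a positive root and $k=\max(0,-(\gamma,w\mu))$. This is the presentation of Joseph, Polo and Mathieu; see \cite[Lemme 26]{Mat}.
\item[(D2)] The map $a\mapsto a\eta_{w\mu}$ takes the canonical basis of $U(\fkn^+)$ into $\B(\mu)\cup\{0\}$. See \cite[Lemma 8.2.1 and Proposition 8.2.2]{Ka94}.
\end{itemize}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{thm:B}]
Let $w\in W^J$ and $i\in I$. We claim that

(a) there is an $\fkn^+$-linear map $\pi_i:V_{w\la}\to V_{w\om_i}$ with $\pi_i(\eta_{w\la})=\eta_{w\om_i}$, and its matrix has entries in $\BN$.

Let $\gamma$ be a positive root. If $w^{-1}\gamma>0$, then $\fkg_\gamma$ kills $\eta_{w\om_i}$. Otherwise $\beta=-w^{-1}\gamma\in N_J$, and $-(\gamma,w\la)\ge-(\gamma,w\om_i)$ by (1). So $\pi_i$ exists by (D1). By (D2), it takes basis elements to basis elements or to zero. This proves (a).

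We prove surjectivity. By base change we may assume that $K$ is contained in a field $\kk$. By the Bruhat decomposition, a point of $\Pb(K)$ is $[u\eta_{w\la}]$ with $w\in W^J$ and $u\in U^+(\kk)$. One coordinate of $u\eta_{w\la}$ is $1$, so all of them lie in $K^!$. By (a), $u\eta_{w\om_i}=\pi_i(u\eta_{w\la})\in\V{\om_i}(K)$ for all $i$. By Lemma~\ref{lem:fund}, the family $(u\eta_{w\mu})_\mu$ lies in $\CC^\emptyset(K)$. It gives the required preimage.

We prove injectivity. Let $\xi$ be the normalized representative of a point of $\CP^J_{v,w}(K)$. Extend it to a normalized point of $\CP^\emptyset_{v,w}(K)$ by Theorem~\ref{thm:cells}(2). Then $\xi_{\om_i}=\pi_i(\xi_\la)$, since this holds over a free semifield. So $[\xi_\la]$ determines $w$ through its lowest weight, and it determines $v$ through the highest weights of the $\xi_{\om_i}$.

It remains to recover the parameters. Take $K=\BQ_{sf}(t)$ and let $\xi$ represent $\mr_{v,\bw}(t)$. Let $K_1\subset K$ be the semifield generated by the nonzero coordinates of $\xi_\la$. The proof of surjectivity shows that $\xi\in\CC^J(K_1)$. Applying Theorem~\ref{thm:cells} to $K_1$ and to $K$, we get $t_k\in K_1$ for all $k$. So each $t_k$ is a subtraction-free expression in the coordinates of $\xi_\la$. These identities specialize to every semifield, which proves injectivity.
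\end{proof}

\begin{cor}\label{cor:BH}
For every symmetrizable generalized Cartan matrix and every semifield $K$, the set $\CP^\emptyset(K)$ is identified with $\CB(K)$, compatibly with the cells, the monoid action and base change.
\end{cor}
\begin{proof}
In \cite{BH} one takes a finite unfolding with $\Sigma=\langle\sigma\rangle$ and a $\sigma$-fixed regular weight $\la$. The set $\CB(K)$ consists of the $\sigma$-fixed points of the set $\Pb(K)$ attached to $\dot A$. Condition (1) holds for $\dot A$ and $J=\emptyset$, because each $\la-\om_p$ is dominant. So $\xi\mapsto[\xi_\la]$ is a $\sigma$-equivariant bijection from the full flag manifold of $\dot A$ over $K$ to $\Pb(K)$. Now take fixed points. On both sides the cells are determined by the highest and lowest weights of $\xi_\la$.
\end{proof}

\begin{remark}
The arXiv version of \cite{BH} uses $\fkn^+$-linear maps $V_{w\la}\to V_{v\la}$ with $\eta_{w\la}\mapsto\eta_{v\la}$, where $v$ is a prefix of $w$. Such a map need not exist. In type $A_2$, take $\la=\om_1+\om_2$, $w=s_1s_2s_1$ and $v=s_1s_2$. Then $e_1^2$ kills $\eta_{w\la}$ but not $\eta_{v\la}$. Theorem~\ref{thm:cells} and Corollary~\ref{cor:BH} establish the cellular decomposition of $\CB(K)$ without these maps.
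\end{remark}

\subsection{Necessity}
The implication $(2)\Rightarrow(3)$ is trivial.

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{thm:B}]
Suppose that $w\in W^J$, $\beta>0$, $w\beta<0$ and $(\beta,\la)<(\beta,\om_i)$. Then $w\om_i\ne\om_i$, so $s_i\le w$. The Schubert cell $C=U^+\dot wB^+/B^+$ over $\BR$ is an affine space of dimension $\ell(w)$. The group $U^+$ acts transitively on it through a unipotent algebraic group, and $C$ maps injectively to the projective space of $\V\la$. Consider the nonzero polynomial functions on $C$ given by
\[
\Delta(u\dot wB^+)=\eta^*_{\om_i}(u\eta_{w\om_i}),\qquad F_b(u\dot wB^+)=b^*(u\eta_{w\la})\quad(b\in\B_{w\la}).
\]

(a) The polynomial $\Delta$ is irreducible.

The actions of the $x_j$ give degree functions on $\BR[C]$ that are additive on products. The degree of $\Delta$ is $0$ for $j\ne i$ and $1$ for $j=i$. In any factorization of $\Delta$, one factor therefore has all degrees $0$. It is $U^+$-invariant, hence constant.

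(b) The polynomial $\Delta$ divides no $F_b$.

Let $\gamma=-w\beta$. Restrict to the curve $z\mapsto u\exp(ze_\gamma)\dot wB^+$ for generic $u\in U^+$. There $F_b$ is nonzero of degree at most $(\beta,\la)$. The degree of $\Delta$ is exactly $m=(\beta,\om_i)$. Indeed, $e_\gamma^m\eta_{w\om_i}\ne0$, and $\eta^*_{\om_i}$ does not vanish on the whole $U^+$-orbit of a nonzero vector. As $(\beta,\la)<m$, (b) follows.

Let $Z=\CP^\emptyset_{s_i,w}(\BR_{>0})\subset C$. By Theorem~\ref{thm:cells}, $\Delta$ vanishes on $Z$, and $Z$ is the image of $\BR_{>0}^{\ell(w)-1}$ under an injective rational map. So the ideal of $Z$ is prime of height one, and by (a) it is generated by $\Delta$. By (b), no $F_b$ vanishes identically on $Z$. Supports are constant on a cell, so every $F_b$ is positive on $Z$.

Take $P\in Z$ and put $P'=x_i(-\epsilon)P$ for small $\epsilon>0$. All $F_b(P')$ are positive, so $P'$ gives a point of $\Pb(\BR_{>0})$. On the other hand $\Delta(P')<0$, because the $\om_i$-component of $P$ has a positive coordinate at $\eta_{s_i\om_i}$. A preimage of this point in $\CP^J(\BR_{>0})$ would have position $w$. By Theorem~\ref{thm:cells}(2), it would extend to a point of $\CP^\emptyset(\BR_{>0})$ lying in $C$, necessarily $P'$. This would give $\Delta(P')\ge0$, a contradiction.
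\end{proof}

\subsection{Explicit bounds}
The following proposition completes the proof of Theorem~\ref{thm:B}. For a root $\beta$, we write $\beta_i=(\beta,\om_i)$ for its coefficient at $\al_i$.

\begin{prop}\label{prop:explicit}
\begin{enumerate}
\item If $\la_j\ge2^{|J|+1}$ for all $j\notin J$, then $\la$ satisfies condition (1) of Theorem~\ref{thm:B}.
\item Let $W$ be finite, and let $w_J$ be the longest element of $W_J$. Then the condition holds if and only if, for each $j\notin J$, the integer $\la_j$ is at least the largest coefficient of the root $w_J\al_j$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\beta\in N_J$. Passing to a suffix, we find a reduced word $(i_1,\dots,i_n)$ of some $w\in W^J$ such that $\beta=\beta^{(n)}$, where $\beta^{(k)}=s_{i_k}\cdots s_{i_2}\al_{i_1}$.

Two positive roots made negative by $w^{-1}$ have inner product at least $-1$. Otherwise their cone would contain infinitely many roots, all made negative by $w^{-1}$. Applying this to $\al_{i_1}$ and $s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$, we get $(\beta^{(k-1)},\al_{i_k})\le1$ for $k\ge2$.

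Suppose that the letter $l$ occurs for the last time in place $k\ge 2$. Put $M=\sum_{m\ne l}|a_{lm}|\beta^{(k-1)}_m$. Then $2\beta_l^{(k-1)}-M\le1$ and $\beta_l=M-\beta_l^{(k-1)}$, so $2\beta_l\ge M-1$. If a letter $m$ adjacent to $l$ has its last occurrence before place $k$, then $M\ge\beta_m$. Hence $\beta_m+1\le2(\beta_l+1)$.

Since $w\in W^J$, the last occurrence of a letter of $J$ is always followed by some adjacent letter. Starting from $i\in J$ with $\beta_i\neq0$, we therefore reach some $j\notin J$ in at most $|J|$ steps, and $\beta_i+1\le2^{|J|}(\beta_j+1)$. Also $\sum_{j\notin J}\beta_j\ge1$, because $w$ keeps the positive roots supported on $J$ positive. So $\beta_i\le2^{|J|+1}\sum_{j\notin J}\beta_j\le(\beta,\la)$. For $i\notin J$ the inequality $\beta_i\le(\beta,\la)$ is clear.

(2) Here $N_J$ is the set of positive roots not supported on $J$, and $w_J$ permutes it. Taking $\beta=w_J\al_j$ shows necessity. Conversely, let $\beta\in N_J$. Expand $w_J\beta$ in simple roots and apply $w_J$. This gives $\beta\in\sum_{j\notin J}\beta_j\,w_J\al_j-Q^+$, which shows sufficiency.
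\end{proof}

The largest coefficient of the highest root $\theta$ is $1,2,3,4,6$ in types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$. So these bounds suffice for every $J$. To see that they are attained, take $J=I\setminus\{j\}$. In the first four types choose $j$ with $\theta_j=1$, so that $w_J\al_j=\theta$. In type $E_8$ choose $j$ at the end of the long arm, so that $w_J\al_j=\theta-\al_j$.

\begin{thebibliography}{BBEG}

\bibitem[ALS]{AHLS} N. Arkani-Hamed, T. Lam and M. Spradlin, \emph{Positive configuration space}, Comm. Math. Phys. 384 (2021).

\bibitem[BH21]{BH} H. Bao and X. He, \emph{Flag manifolds over semifields}, Algebra Number Theory 15 (2021), 2037--2069; arXiv:2003.13209.

\bibitem[BH24]{BH2} H. Bao and X. He, \emph{Product structure and regularity theorem for totally nonnegative flag varieties}, Invent. Math. 237 (2024), 1--47.

\bibitem[BBEG]{BBEG} G. Barkley, J. Boretsky, C. Eur and J. Gao, \emph{On two notions of total positivity for generalized partial flag varieties of classical Lie types}, arXiv:2410.11804.

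\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. 122 (1996), 49--149.

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, \emph{Total positivity in Schubert varieties}, Comment. Math. Helv. 72 (1997).

\bibitem[BK]{BK} A. Bloch and S. Karp, \emph{On two notions of total positivity for partial flag varieties}, Adv. Math. 414 (2023), 108855.

\bibitem[Bo]{Bo} J. Boretsky, \emph{Totally nonnegative tropical flags and the totally nonnegative flag Dressian}, arXiv:2208.09128.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).

\bibitem[HL]{HL} M. Huang and F. Li, \emph{Unfolding of acyclic sign-skew-symmetric cluster algebras and applications to positivity and $F$-polynomials}, Adv. Math. 340 (2018).

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

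\bibitem[Ka91]{Ka91} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991).

\bibitem[Ka93]{Ka93} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993).

\bibitem[Ka94]{Ka94} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. 73 (1994).

\bibitem[Lu93]{Lu93} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Lu94]{Lu94} G. Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry, Birkh\"auser, 1994, 531--568.

\bibitem[Lu98]{Lu98} G. Lusztig, \emph{Total positivity in partial flag manifolds}, Represent. Theory 2 (1998).

\bibitem[Lu19]{Lu19} G. Lusztig, \emph{Total positivity in reductive groups, II}, Bull. Inst. Math. Acad. Sin. 14 (2019).

\bibitem[Lu20a]{Lu-flag} G. Lusztig, \emph{The flag manifold over the semifield $\mathbf Z$}, arXiv:1912.13329.

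\bibitem[Lu20b]{Lu-par} G. Lusztig, \emph{Partial flag manifolds over a semifield}, Represent. Theory 24 (2020); arXiv:2002.00935.

\bibitem[Mar]{Mar} T. Marquis, \emph{An introduction to Kac-Moody groups over fields}, European Mathematical Society, 2018.

\bibitem[MR]{MR} R. Marsh and K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory 8 (2004).

\bibitem[Mat]{Mat} O. Mathieu, \emph{Construction d'un groupe de Kac-Moody et applications}, Compositio Math. 69 (1989).

\bibitem[PK]{PK} D. Peterson and V. Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. USA 80 (1983).

\bibitem[Ri]{Ri} K. Rietsch, \emph{Total positivity and real flag varieties}, Ph.D. thesis, MIT, 1998.

\bibitem[SW]{SW} D. Speyer and L. Williams, \emph{The positive Dressian equals the positive tropical Grassmannian}, Trans. Amer. Math. Soc. Ser. B 8 (2021).

\bibitem[Ti]{Ti} J. Tits, \emph{Uniqueness and presentation of Kac-Moody groups over fields}, J. Algebra 105 (1987).

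\bibitem[Ye]{Ye} J. Y. Ye, \emph{Partitions of canonical bases}, arXiv:2608.24028.

\end{thebibliography}

\end{document}
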